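\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Todd}{\mathrm{Todd}}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}
\title{The graded Todd class and the Plancherel measure}
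\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected linear real reductive group, acting properly on a
Hamiltonian manifold $M$ of dimension $2d$ with Kostant line bundle $\CL$.
Assume that the moment map is proper modulo $G$. Almost every tempered
representation $\pi$, with coadjoint orbit $\CO_\pi$, then has a
multiplicity $m(\pi,k)$ in the formal quantization of $(M,\CL^k)$.
For an invariant test function $f$, we prove that the integral of
$m(\pi,k)f(\CO_\pi/k)$ against the Plancherel measure has a full asymptotic
expansion in $k$. Its terms are the twisted Duistermaat-Heckman
distributions of the graded class $j_\g^{1/2}\,\Todd(M)$, integrated over
$M/G$. This was known for tori (Vergne) and for compact groups
(Paradan-Vergne, Loizides-Paradan-Vergne). Here $G$ and $M/G$ may both be
non compact, and the spectrum may be partly continuous.
\end{abstract}

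\maketitle

\section{Introduction}

Let $G$ be a closed connected subgroup of $GL(\ell,\R)$, stable under
transposition, with Lie algebra $\g$. So $G$ is any connected linear
reductive group, compact or not. Let $K=G\cap O(\ell)$. We identify $\g^*$
with $\g$ through the form $-\Tr(XY)$, and denote by $r(\xi)$ the spectral
radius of the matrix $\xi\in\g^*$. A \emph{test function} is a smooth
$G$-invariant function $f$ on $\g^*$ such that $r$ is bounded on the support
of $f$. A Haar measure $dg$ on $G$ determines the Plancherel measure $d\pi$
on $\hat G$. Almost every $\pi$ is attached to a regular semisimple
coadjoint orbit $\CO_\pi$.

Let $(M,\Omega)$ be a symplectic manifold of dimension $2d$ with a proper
Hamiltonian action of $G$, a moment map $\Phi:M\to\g^*$, and a Kostant line
bundle $\CL$. We assume throughout that $\Phi$ is \emph{proper modulo $G$}:
\begin{equation}\tag{P}\label{P}
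\text{for every $a$, the set $\{x\in M:\ r(\Phi(x))\leq a\}$ is compact modulo $G$.}
\end{equation}
This says exactly that $f\circ\Phi$ has compact support in $M/G$ for every
test function $f$. For compact $G$, it says that $\Phi$ is proper.

The shifting trick gives an integer $m(\pi,k)$, the multiplicity of $\pi$ in
the formal quantization of $(M,\CL^k)$ (Definition \ref{def:m}). For a torus
it is the geometric multiplicity of Guillemin-Sternberg. In general, for $k$
large and $\CO_\pi/k$ near a generic orbit, it is the index of a Dirac
operator on the compact orbifold $\Phi^{-1}(\CO_\pi/k)/G$. We study
$$
\la\Theta_M(k),f\ra=\int_{\hat G}m(\pi,k)\,f(\CO_\pi/k)\,d\pi .
$$

\bigskip
{\em Example: Let $M_0$ be a compact prequantized Hamiltonian $K$-manifold,
and let $M$ be the reduction of $T^*G\times M_0$ by $K$. Then $m(\pi,k)$ is
the multiplicity function of the Plancherel decomposition of
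$L^2(G\times_K RR_K(M_0,\CL^k))$. If $G$ is not compact, this space has
continuous spectrum, and $\Phi$ satisfies \eqref{P} without being proper.}

\medskip
{\em Example: If $\Phi$ is proper, every $\xi\in\Phi(M)$ has a compact
stabilizer, hence is conjugate to an element of the Lie algebra of $K$. So
\eqref{P} holds.}
\bigskip

The homogeneous components $\Todd_n(M)$ of the equivariant Todd class
define, by integration over $M/G$, twisted Duistermaat-Heckman distributions
$DH_n$. Let $j_\g(X)=\det_\g\frac{e^{X/2}-e^{-X/2}}{X}$. Our main result
(Theorem \ref{main}) is that, with no further hypothesis,
\begin{equation}\label{eq:main}
\Theta_M(k)\sim j_\g^{1/2}(i\partial/k)\Big(k^d\sum_{n=0}^\infty k^{-n}DH_n\Big)
\qquad (k\to\infty).
\end{equation}

When $G$ is a torus of volume $1$, the measure $d\pi$ is the counting
measure, $j_\g=1$, and \eqref{eq:main} is the main theorem of Vergne
\cite{Ve3}. That theorem extends the expansion of Riemann sums over
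polytopes of Guillemin-Sternberg \cite{GS}. Paradan-Vergne \cite{PV1}
obtained the expansion for compact connected groups acting on spin
manifolds, and Loizides-Paradan-Vergne \cite{LPV} treat general Clifford
bundles. These two articles allow $\Omega$ to be degenerate, which we do
not, but they need $G$ to be compact. For non compact groups, Mathai-Zhang
\cite{MZ} and Hochs-Mathai \cite{HM1} studied the invariant part of the
quantization, and our definition of $m(\pi,k)$ is modelled on theirs.
Hochs-Mathai \cite{HM2} defined a formal quantization in the $K$-homology of
the $C^*$-algebra of $G$. We do not know of an earlier expansion of the type
\eqref{eq:main} for non compact groups.

There are two new difficulties. The Plancherel density is not
quasi-polynomial, so the Euler-MacLaurin formula does not suffice. Also
$\Phi(M)$ may meet the nilpotent cone, where no cross-section reduces the
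problem to a compact group. Each series of representations produces singular
terms on this cone, and \eqref{eq:main} holds only for the sum of all the
series. We therefore never separate them. We show that, on the support of
$f$, the function $m(\cdot,k)$ is the multiplicity function of a
representation induced from $K$. Then we use the identity
$\int\chi_\pi\,d\pi=\delta_1$ together with the orbital formula for the
characters $\chi_\pi$. This last idea comes from the Poisson-Plancherel
formula of Vergne and Duflo-Vergne \cite{Ve1}, \cite{DV}.

As in \cite{Ve3}, the quantization is formal. We do not compare it with the
$L^2$-kernel of a Dirac operator on $M$.

\section{Equivariant cohomology}

We keep the conventions of \cite{Ve3}. The vector field $v_X$ is generated
by $-X$, the equivariant differential is $d-\iota(v_X)$, and
$\Omega(X)=\Omega+\la\Phi,X\ra$ is closed. As the action is proper, $M$ has
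an invariant almost complex structure compatible with $\Omega$, and
equivariant vector bundles have invariant connections. We obtain closed
equivariant forms $\Todd_n(M)$, polynomial in $X$ and of total degree $2n$.
They are normalized so that $\ch(\CL)=e^{i\Omega(X)}$ and so that, for $G$
and $M$ compact and $X$ small, the delocalized index formula \cite{BGV} reads
\begin{equation}\label{eq:BV}
RR_G(M,E)(\exp X)=(2i\pi)^{-d}\int_M\ch(E)(X)\,\Todd(M)(X).
\end{equation}

Let $\gamma$ be an invariant form on $M$, with compact support modulo $G$.
We put $\int_{M/G}\gamma=\int_M\mathsf c\,\gamma$, where $\mathsf c$ is a
cut-off function with $\int_G\mathsf c(gx)\,dg=1$. As $G$ is unimodular,
this does not depend on $\mathsf c$, and $\int_{M/G}d\gamma=0$.

Let $u(\xi)$ be a form on $M$ depending smoothly and equivariantly on
$\xi\in\g^*$. An equivariant form $\alpha$ with polynomial coefficients acts
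by $\alpha\cdot u=\alpha(-i\partial_\xi)u$. In a basis $E_a$ of $\g$, the
equivariant differential becomes
$D=d+i\sum_a\iota(v_{E_a})\partial_{\xi_a}$. We write $u(\Phi)$ for the form
equal to $u(\Phi(x))$ at the point $x$. In top exterior degree,
\begin{equation}\label{eq:stokes}
e^{i\Omega}(Du)(\Phi)=d\big(e^{i\Omega}u(\Phi)\big),
\end{equation}
since the two sides differ by
$i\sum_a\iota(v_{E_a})\big(e^{i\Omega}(\partial_{\xi_a}u)(\Phi)\big)$.

\begin{definition}
For a closed equivariant form $\alpha$ with polynomial coefficients and a
test function $f$, let
$$
\la DH(\alpha),f\ra=(2i\pi)^{-d}\int_{M/G}e^{i\Omega}\,(\alpha\cdot f)(\Phi).
$$
We put $DH_n=DH(\Todd_n(M))$.
\end{definition}

By \eqref{eq:stokes}, $DH(\alpha)$ depends only on the class of $\alpha$.
Let $\CT_n$ be the component of total degree $2n$ of $j_\g^{1/2}\Todd(M)$.
The right hand side of \eqref{eq:main} is the series
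$k^d\sum_nk^{-n}DH(\CT_n)$.

We now express these distributions in $K$-equivariant terms. Let
$\g=\kk\oplus\p$ be the Cartan decomposition, $p=\dim\p$, and
$|X|^2=\Tr(XX^t)$. We write $\xi=\xi_\kk+\xi_\p$, or $\xi=\eta+\zeta$ with
$\eta\in\kk^*$, $\zeta\in\p^*$. Let
$$
\Cas(\xi)=\Tr(\xi^2)=|\xi_\p|^2-|\xi_\kk|^2,
\qquad\text{so that}\quad |\Cas(\xi)|\leq\ell\,r(\xi)^2 .
$$
The following condition is stronger than \eqref{P}:
\begin{equation}\tag{B}\label{B}
\text{for every $C$, the set $\{\Cas(\Phi)\leq C\}$ is compact modulo $G$.}
\end{equation}
Both sides of \eqref{eq:main} are inversely proportional to $dg$. We take
for $dg$ the product of the Riemannian measure of $G/K$ and the probability
measure of $K$. The spaces $\g,\kk,\p$ carry the tangent measures, and their
duals carry the dual measures. We define $j_\kk$ and $j_\p$ on $\kk$ in the
same way as $j_\g$, so that $j_\g=j_\kk j_\p$ on $\kk$.

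By \cite{Ab}, there is an equivariant map $M\to G/K$. Its fiber $N$ over the
base point is a \emph{slice}: $M=G\times_KN$. Define $q:M\to\p$ by
$x\in\exp(-q(x))N$. Let $q^j$ be orthonormal coordinates on $\p$, let
$\zeta_j$ be the dual coordinates on $\p^*$, and put
$$
\varpi=-\tfrac12[dq,dq],\qquad
\omega=\sum_jdq^j\,d\zeta_j+\la\eta,\varpi\ra .
$$
The relation $\iota(v_X)\Omega=d\la\Phi,X\ra$ shows that, on
$TM|_N=TN\oplus\p$,
\begin{equation}\label{eq:Omega}
\Omega=\Omega|_N+\omega\qquad\text{with }\eta=\Phi_\kk,\quad\zeta=\Phi_\p|_N .
\end{equation}
We orient $N$ and $\p^*$ so that multiplication on the left by
$dq^1\cdots dq^p$ gives the symplectic orientations of $M$ and of
$V=(\p\oplus\p^*,\sum_j dq^jd\zeta_j)$. Let $\Th$ be a compactly supported
$K$-equivariant Thom form of $\p^*$, homogeneous of total degree $p$.

For a test function $f$, define a function $F$ on $\kk^*$ and a form
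$u_f(\eta)$ on $\p^*$ by
\begin{align*}
F(\eta)&=(2\pi)^{-p}\int_{\p^*}f(\eta+\zeta)\,d\zeta,\\
f(\eta+\zeta)\,e^{i\omega}&=dq^1\cdots dq^p\wedge u_f(\eta)
+\text{terms of lower degree in }dq .
\end{align*}
We have $|\zeta|^2\leq|\eta|^2+C$ on the support of $f$. So $F$ is smooth,
and $\int_{\p^*}u_f=(2i\pi)^pF$. The form $u_f$ is a variant of the
Mathai-Quillen form \cite{MQ}, with $f$ in place of the Gaussian.

We use the notations $\alpha\cdot u$ and $D$ also for the group $K$ and the
variable $\eta$. Forms on $\p^*$ are pulled back to $N$ by $\Phi_\p$, and we
put
$$
I_N(u)=\int_Ne^{i\Omega}\,u(\Phi_\kk).
$$
Note that the integrand of $I_N(\alpha\cdot u_f)$ is supported in
$\Phi^{-1}(\operatorname{supp}f)$.

\begin{lemma}\label{lem:thom}
{\rm (a)} If $\alpha$ is a polynomial characteristic form of $G$-equivariant
vector bundles on $M$, then
$\la DH(\alpha),f\ra=(2i\pi)^{-d}I_N(\alpha\cdot u_f)$.

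{\rm (b)} Assume \eqref{B}. If $\alpha$ is any closed $K$-equivariant form
on $N$ with polynomial coefficients, then
$I_N(\alpha\cdot u_f)=(2i\pi)^pI_N(\alpha\,\Th\cdot F)$. This holds also
when $M$ is an orbifold.
\end{lemma}

Part (a) applies to $\CT_n$, since $j_\g^{1/2}$ is a characteristic form of
the bundle $M\times\g$.

\begin{proof}
(a) Let $\mathsf R+\mathsf m(X)$ be the equivariant curvature of an
invariant connection. Add to the connection the invariant one-form equal to
$\mathsf m(dq)$ along $N$. This changes neither side of the formula, and now
$\mathsf m(X)=0$ along $N$ for $X\in\p$. The Bianchi identity
$\iota(v_X)\mathsf R=\nabla\mathsf m(X)$ gives, as in \eqref{eq:Omega},
$\mathsf R=\mathsf R|_N+\mathsf m(\varpi)$ on $TM|_N$. Therefore
$\alpha(X)=\alpha|_N(X_\kk+\varpi)$ on $TM|_N$. Since
$e^{i\omega}(-i\partial_\eta+\varpi)f=-i\partial_\eta(fe^{i\omega})$, we get
along $N$
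$$
e^{i\Omega}(\alpha\cdot f)(\Phi)
=e^{i\Omega|_N}\,\big(\alpha|_N\cdot(fe^{i\omega})\big)(\Phi_\kk).
$$
The integral over $M/G$ of an invariant form is the integral over $N$ of its
coefficient of $dq^1\cdots dq^p$. This proves (a).

(b) We first check that $Du_f=0$. Write $f_\kk+f_\p\in\g$ for the
differential of $f$ at $\eta+\zeta$. Let $D$ act on the variables
$\eta,\zeta$ only. For $E\in\kk$ we have
$\iota(v_E)\omega=-\la\zeta,[E,dq]\ra$, so
$$
D(fe^{i\omega})=\big(d_\zeta f+\la\zeta,[f_\kk,dq]\ra
+if\la\zeta,[\varpi,dq]\ra\big)e^{i\omega}.
$$
The last term vanishes by the Jacobi identity. The $G$-invariance of $f$
gives $\la\zeta,[f_\kk,dq]\ra=-\la\eta,[f_\p,dq]\ra$. Thus
$D(fe^{i\omega})=-i\,\iota'(e^{i\omega})$, where $\iota'$ is the contraction
of the variables $dq$ with $f_\p$. This has no component of degree $p$ in
$dq$, so $Du_f=0$.

On $\p^*\times\p^*$, the form $\Th(\zeta')\cdot u_f(\zeta)$ is $D$-closed
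and is supported in a set $|\zeta|^2+|\zeta'|^2\leq|\eta|^2+C$. The
rotations of the pair $(\zeta,\zeta')$ commute with $K$ and preserve this
set. Apply Cartan's homotopy formula to the rotations of angle $0$ to
$\pi/2$, and integrate in $\zeta'$. We obtain
$$
u_f-\Th\cdot\int_{\p^*}u_f=Du',
$$
with $u'$ supported in $|\zeta|^2\leq|\eta|^2+C$. By \eqref{B}, the form
$(\alpha\cdot u')(\Phi_\kk)$ has compact support in $N$. We conclude by
\eqref{eq:stokes}, for $K$ acting on $N$, and Stokes' theorem.
\end{proof}

\section{Multiplicities}

Let $b$ be the Bott class of the symplectic vector space $V$. It is a
$K$-equivariant complex with fiber $\bigwedge\p_\C$, exact outside $0$, and
$RR_K(V,b)=1$. As $\Todd(V)=j_\p^{-1}$, its Chern character is the Thom
class of $V$ multiplied by $(2i\pi)^pj_\p$.

We recall the localized Riemann-Roch character of \cite{Pa1}, \cite{PV2}.
Let $W$ be an almost complex $K$-manifold, $E$ an equivariant vector bundle,
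and $\mu:W\to\kk$, $w:W\to V$ two equivariant maps. Put $b(w)=w^*b$,
$\kappa(x)=v_{\mu(x)}(x)$, and $Z=\{\kappa=0,\ w=0\}$. Consider the symbol
given by Clifford multiplication by $v-\kappa$ on $\bigwedge TW\otimes E$,
for $v\in TW$. Its product with $b(w)$ is transversally elliptic near any
invariant compact open subset $Z'$ of $Z$. We denote its index \cite{At} by
$$
RR_K(W,E\otimes b(w),\mu,Z').
$$
It is constant in a family where the sets $Z'$ form a compact open subset of
the union of the sets $Z$. We omit $Z'$ if $Z'=Z$. We omit $\mu$ if $\mu=0$,
and the symbol is then elliptic. The same notation is used without the
factor $b(w)$. If $\beta\in\kk$ acts on a vector space, its \emph{weights}
are the eigenvalues of $-i\beta$.

Suppose that $\mu$ is a moment map for a closed two-form. Then the orbit
$K\mu(x)$ is locally constant on the zero set of $\kappa$ \cite{PV2}.

\begin{lemma}\label{lem:van}
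Let $\mu$ be a moment map. Suppose that, for every $x\in Z'$, the weights of
$\beta=\mu(x)$ on $E_x$ are strictly larger than all its weights on
$\bigwedge\g_\C$. Then $[RR_K(W,E\otimes b(w),\mu,Z')]^K=0$. The same holds
for $K\times H$, if $H$ is a torus acting trivially on $V$ and on $\g$.
\end{lemma}

\begin{proof}
We use the localization formula of \cite{Pa1}, \cite{PV2}. For a spinor
bundle $S$ and a vector bundle $E'$, a compact component of $\{\kappa=0\}$
lying over $K\beta$ contributes a representation induced from the
centralizer $K_\beta$. The inducing representation is the index of a
transversally elliptic symbol on $W^\beta$, acting on
$$
S_\beta\otimes E'\otimes\mathrm{Sym}(\mathcal N)\otimes\textstyle\bigwedge(\kk/\kk_\beta)_\C .
$$
Here $S_\beta$ is the part of $S|_{W^\beta}$ of highest $\beta$-weight, and
$\mathcal N$ is the normal bundle, with the complex structure for which its
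weights are positive. If $\beta$ has only positive weights on this tensor
product, the invariant part of the contribution is zero. For
$S=\bigwedge TW$, the weight of $S_\beta$ is non negative. This proves the
lemma when $\p=0$.

Otherwise we replace $b(w)$ by vector bundles on a double. Let $U$ be an
invariant relatively compact neighborhood of $Z'$, with
$\overline U\cap Z=Z'$, such that the hypothesis holds at all zeros of
$\kappa$ in $\overline U$. For a small regular value $\epsilon>0$ of
$|w|^2$, let
\begin{equation}\label{eq:double}
W'=\{(x,t)\in U\times\R:\ |w(x)|^2+t^2=\epsilon\}.
\end{equation}
The zero set of $\kappa$ in $W'$ is compact. This hypersurface inherits a
spinor bundle with fibers $\bigwedge T_xW$, and its upper half is a
neighborhood of $Z'$ in $W$. The extension of $b(w)$ by zero from the upper
half to $W'$ is a difference of two vector bundles, with fibers
$\bigwedge^{\rm even}\p_\C$ or $\bigwedge^{\rm odd}\p_\C$. By excision we may
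compute the index on $W'$, where the preceding argument applies.
\end{proof}

Outside a set of Plancherel measure zero, $\pi\in\hat G$ is induced from a
representation $\delta\otimes e^{i\nu}\otimes1$ of a parabolic subgroup
$M_PA_PN_P$. Here $\nu$ is regular, and $\delta$ is in the discrete series
of $M_P$, with Harish-Chandra parameter $\lambda$. We consider only such
$\pi$, and $\CO_\pi=G(\lambda+\nu)$. Let $\rho_\delta$ be the half sum of
the roots of $M_P$ which are positive on $\lambda$. Hochs-Song-Yu
\cite[Theorem 3.11]{HSY1} (see also \cite[Section 3.2]{HSY2}) proved that
$$
\pi|_K=\pm RR_K(\CO_\pi,L,\xi\mapsto\xi_\kk)
$$
for a $K$-invariant almost complex structure on $\CO_\pi$ and a homogeneous
line bundle $L$ of weight $\lambda-\rho_\delta$. For the discrete series
this is due to Paradan \cite{Pa2}. (The index used in \cite{HSY1} agrees
with ours by \cite{Br}. The center is assumed compact there, but a split
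central factor changes neither side.)

We apply this to $\pi^*$, whose orbit is $-\CO_\pi$, and transport the
result to $\CO=\CO_\pi/k$. We obtain an almost complex structure on $\CO$
and a line bundle $L_\pi$, even or odd according to the sign, such that
\begin{equation}\label{eq:HSY}
\pi^*|_K=RR_K(\CO,L_\pi,-\xi_\kk).
\end{equation}
If $\beta\in\kk$ fixes $\xi=g(\lambda+\nu)/k$, its weight on $L_\pi|_\xi$ is
$-k\la\xi,\beta\ra+\la\rho_\delta,g^{-1}\beta\ra$. The element $g^{-1}\beta$
lies in the compact part of the Cartan subalgebra. So the last term is
$O(|\beta|)$, with a constant depending only on $G$.

If $\beta\in\kk$ commutes with $\xi$, the eigenvalues of $\xi+\beta$ are
those of $\xi$ shifted by imaginary numbers of modulus at most $|\beta|$. So
\begin{equation}\label{eq:shift}
r(\xi+\beta)\leq r(\xi)+|\beta|,\qquad\Cas(\xi+\beta)\leq\ell\,r(\xi)^2 .
\end{equation}

On $M\times\CO$ consider the maps
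$$
\mu(x,\xi)=\Phi_\kk(x)-\xi_\kk,\qquad w(x,\xi)=(q(x),\Phi_\p(x)-\xi_\p).
$$
The first one is a moment map. The set $Z$ consists of the pairs
$(x,\xi)\in N\times\CO$ such that $\beta=\Phi(x)-\xi$ belongs to $\kk$ and
fixes $x$ and $\xi$. By \eqref{P} and \eqref{eq:shift}, each set
$Z(t)=Z\cap\{|\beta|\leq t\}$ is compact. It is open in $Z$, as $|\beta|$ is
locally constant. The weight of $\beta$ on $\CL^k\otimes L_\pi$ is
$k|\beta|^2+O(|\beta|)$. By Lemma \ref{lem:van}, there is a constant $c$,
depending only on $G$, such that the following integer is independent of
$t\geq c/k$.

\begin{definition}\label{def:m}
For $t\geq c/k$, we put
$$
m(\pi,k)=\big[RR_K(M\times\CO,\ \CL^k\otimes L_\pi\otimes b(w),\ \mu,\ Z(t))\big]^K .
$$
\end{definition}

Two equivariant maps $M\to G/K$ are homotopic along geodesics, so $m(\pi,k)$
does not depend on the slice. It does not depend on the compatible almost
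complex structure either. It vanishes unless $\CO_\pi/k$ comes within
distance $c/k$ of $\Phi(M)$. Here is its relation with reduced spaces.

\begin{proposition}\label{prop:geo}
{\rm (a)} If $G$ is a torus, $m(\lambda,k)$ is the multiplicity
$m_{\rm geo}(\lambda,k)$ of \cite{Ve3}.

{\rm (b)} Let $\xi_0\in\g^*$ be regular semisimple and a regular value of
$\Phi$. If $k$ is large enough and $\CO_\pi/k$ contains a point $\xi$ close
enough to $\xi_0$, then $m(\pi,k)$ is the index of the Dirac operator on the
compact orbifold $\Phi^{-1}(\xi)/G_\xi$ obtained by reduction of
$\bigwedge T(M\times\CO)\otimes\CL^k\otimes L_\pi$.
\end{proposition}

\begin{proof}
(a) Here $\p=0$ and $c=0$. So $m(\lambda,k)$ is the invariant part of the
Riemann-Roch character of $\CL^k\otimes\C_{-\lambda}$ localized at
$\Phi^{-1}(\lambda/k)$. This is the Riemann-Roch number of the reduced
space, singular or not \cite{Pa1}, \cite{Pa4}, \cite{MaZ}.

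(b) Let $\h$ be the Cartan subalgebra containing $\xi_0$. We may assume
$\xi\in\h$. The $G$-saturation of a compact set of regular elements of $\h$
is closed. With \eqref{P}, this shows that all points of $\h$ near $\xi_0$
are regular values. If $(x,g\xi)\in Z(c/k)$, then
$\Phi(g^{-1}x)=\xi+g^{-1}\beta$ is such a point. As $\beta$ fixes $x$, it is
zero. So $Z(c/k)$ is the zero set of $(\mu,w)$, this map is a submersion
there, and $Z(c/k)/K=\Phi^{-1}(\xi)/G_\xi$. The statement follows from the
Thom isomorphism and the description in \cite{PV2} of the contribution of a
regular zero level.
\end{proof}

\section{The bounded case}

In this section we prove \eqref{eq:main} under condition \eqref{B}. For
compact $G$, this is the case where $M$ is compact. Under \eqref{B} the zero
set of $(q,\Phi_\p)$ is compact, so
$$
\sigma_k=RR_K(M,\CL^k\otimes b(q,\Phi_\p))
$$
is a finite dimensional virtual representation of $K$.

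\begin{proposition}\label{prop:ind}
Assume \eqref{B}. Then $m(\pi,k)=[\sigma_k\otimes\pi^*]^K$ for all $k\geq1$.
In other words, $m(\cdot,k)$ is the multiplicity function of
$L^2(G\times_K\sigma_k)$.
\end{proposition}

\begin{proof}
Suppose $r\leq a$ on $\CO$. For $t\in[0,1]$, let
$$
\mu_t=t\Phi_\kk-\xi_\kk,\qquad w_t=(q,\Phi_\p-t\xi_\p).
$$
At a point $(x,\xi)$ of the corresponding set $Z$, the element $\beta=\mu_t$
commutes with $\xi$, and $\xi+\beta=t\Phi_\kk(x)+\xi_\p$. By
\eqref{eq:shift},
\begin{equation}\label{eq:key}
\Cas(\Phi(x))=t^2|\xi_\p|^2-|\Phi_\kk|^2
\leq|\xi_\p|^2-t^2|\Phi_\kk|^2=\Cas(\xi+\beta)\leq\ell a^2 .
\end{equation}
So $x$ stays in a compact subset of $N$. Then \eqref{eq:key} bounds
$\xi_\p$. It follows that $|\xi_\kk|^2=|\xi_\p|^2-\Cas(\xi)$ and $\beta$ are
bounded too. These bounds depend only on $M$ and $a$. The index is therefore
independent of $t$, and for $t=1$ its invariant part is $m(\pi,k)$.

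For $t=0$, the vector field $\kappa=(\kappa_M,\kappa_\CO)$ is generated by
$-\xi_\kk$. Replace it by $(\tau\kappa_M,\kappa_\CO)$, with $\tau\in[0,1]$.
If this vector is orthogonal to the $K$-orbit, its scalar product with
$\kappa$ is zero, so $\kappa_\CO=0$ and $\xi$ is bounded as before. Thus the
symbol stays transversally elliptic. For $\tau=0$ it is the exterior product
of the symbols defining $\sigma_k$ and \eqref{eq:HSY}. The multiplicative
property of the index \cite{At} gives the result.
\end{proof}

In the first example of the introduction, $N=\p^*\times M_0$ and $\Phi_\p$
is the first projection. So \eqref{B} holds. By \eqref{eq:Omega}, the
symplectic normal bundle of $M_0$ is homotopic to $M_0\times V$. Hence
$\sigma_k=RR_K(M_0,\CL^k)$, as stated there.

We say that a sequence $\sigma_k$ of virtual representations of $K$ is
\emph{moderate} if $\sigma_k$ is the difference of two representations whose
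dimensions grow at most polynomially in $k$, and whose weights have norm at
most $Ak$, for some constant $A$. We normalize the Fourier transform by
$\varphi(\eta)=\int_\kk e^{i\la\eta,Y\ra}\hat\varphi(Y)\,dY$.

\begin{proposition}\label{prop:planch}
Let $\sigma_k$ be any moderate sequence and $f$ a test function. Let
$\rho\in C_c^\infty(\kk)$ be invariant, equal to $1$ near $0$, and with
small enough support. Let $\vartheta\in C_c^\infty(\kk^*)$ be equal to $1$
on the ball of radius $A+1$. Then, up to $O(k^{-\infty})$,
$$
\int_{\hat G}[\sigma_k\otimes\pi^*]^Kf(\CO_\pi/k)\,d\pi
=k^p\int_\kk\big(\rho\,j_\kk\,j_\g^{-1/2}\big)(Y/k)\,
\sigma_k(e^{Y/k})\,\widehat{\vartheta F}(Y)\,dY .
$$
\end{proposition}

The factor $j_\kk j_\g^{-1/2}$ is familiar from Bismut's formula \cite{Bi}
for the heat kernel of $G/K$.

\begin{proof}
We use the character formula of Rossmann \cite{Ro}, Duflo-Heckman-Vergne
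\cite{DHV} and Bouaziz \cite{Bo} (see also \cite{Du}). Let $s\in K$, and
denote fixed point sets by an exponent $s$. There are a ball $\CV_s$ around
$0$ in $\g^s$ and a smooth nowhere vanishing function $\Delta_s$ on $\CV_s$,
both independent of $\pi$, such that
\begin{equation}\label{eq:char}
\Delta_s(X)\,\chi_\pi(se^X)=\int_{\CO_\pi^s}e^{i\la\xi,X\ra}\,dB_{\pi,s}(\xi)
\qquad\text{on }\CV_s .
\end{equation}
Here $B_{\pi,s}$ is the Liouville measure of $\CO_\pi^s$, multiplied by a
locally constant function bounded independently of $\pi$. For $s=1$ this
function is $1$, and $\Delta_1=j_\g^{1/2}$.

The set $\CO_\pi^s$ is a union of a bounded number of regular semisimple
orbits of $G^s$. By Harish-Chandra's estimate for orbital integrals
\cite{Va}, the integrals of $(1+|\xi|)^{-m}$ over such orbits are uniformly
bounded when $m$ is large. Moreover $|\xi|\geq r(\xi)$, and the Plancherel
measure has polynomial growth. So $\int|B_{\pi,s}|\,d\pi$ is a tempered
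measure. Put $B_s=\int B_{\pi,s}\,d\pi$. After shrinking $\CV_s$, the
Plancherel formula $\int\chi_\pi\,d\pi=\delta_1$ gives
\begin{equation}\label{eq:poisson}
\int e^{i\la\xi,X\ra}dB_s(\xi)=
\begin{cases}\delta_0(X)&\text{if }s=1,\\ 0&\text{if }s\neq1,\end{cases}
\qquad\text{on }\CV_s .
\end{equation}

The character $\chi_\pi$ is an invariant eigendistribution of the Casimir
operator. So a covector $\xi$ of its wave front set at $g$ is fixed by $g$,
and $\Cas(\xi)=0$. As $\Cas$ is definite on $\p$, we can restrict $\chi_\pi$
to $K$, and \eqref{eq:char} to $\kk^s\cap\CV_s$. The restriction to $K$ is
the character of $\pi|_K$ (see \cite{KV}, \cite{DHV}). Thus
$[\sigma_k\otimes\pi^*]^K=\int_K\sigma_k\,\overline{\chi_\pi}$.

Choose a finite partition of unity on $K$ by class functions. Take the term
indexed by $s$ to be supported in the conjugates of
$s\exp(\kk^s\cap\frac12\CV_s)$, and the term indexed by $1$ to be $\rho$.
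Integration over conjugacy classes and \eqref{eq:char} give
$$
[\sigma_k\otimes\pi^*]^K=\sum_s\int\psi_{s,k}(\xi_\kk)\,d\overline{B}_{\pi,s}(\xi),
$$
where
$$
\psi_{s,k}(\eta)=\int_{\kk^s}J_s(Y)\,\sigma_k(se^Y)\,e^{-i\la\eta,Y\ra}\,dY .
$$
The functions $J_s\in C_c^\infty(\kk^s\cap\frac12\CV_s)$ depend neither on
$\pi$ nor on $k$, and $J_1=\rho\,j_\kk j_\g^{-1/2}$. As $f$ is constant on
orbits, the left hand side of the proposition is
\begin{equation}\label{eq:sum}
\sum_s\int f(\xi/k)\,\psi_{s,k}(\xi_\kk)\,d\overline{B}_s(\xi).
\end{equation}

The function $\sigma_k(se^Y)$ is $O(k^{m_0})$ for some $m_0$, and has
exponential type at most $Ak$. So its Fourier transform is supported in the
ball of radius $Ak$. It follows that
$|\psi_{s,k}(\eta)|\leq C_mk^{m_0}|\eta|^{-m}$ for every $m$, when
$|\eta|\geq(A+1)k$. On the support of $f(\xi/k)$ we have
$|\xi|^2\leq2|\xi_\kk|^2+Ck^2$. So the integrals above converge absolutely.
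Moreover, up to $O(k^{-\infty})$, we may replace $f$ in \eqref{eq:sum} by
the compactly supported function $f_0(\xi)=\vartheta(\xi_\kk)f(\xi)$.

Write $f_0(\xi/k)\psi_{s,k}(\xi_\kk)=\int_{\g^s}e^{-i\la\xi,X\ra}g_k(X)\,dX$.
Then $g_k$ is the convolution of the measure $J_s(Y)\sigma_k(se^Y)\,dY$ with
$k^{\dim\g^s}g(kX)$, where $g$ is a fixed Schwartz function. So, outside
$\frac34\CV_s$, the function $g_k$ is $O(k^{-\infty})$ in every Schwartz
seminorm. By \eqref{eq:poisson}, the terms $s\neq1$ of \eqref{eq:sum} are
$O(k^{-\infty})$. In the term $s=1$ we may replace $B_1$ by
$(2\pi)^{-\dim\g}d\xi$, with the same error. Integrating in $\xi_\p$, we
find
$$
k^p(2\pi)^{-\dim\kk}\int_{\kk^*}(\vartheta F)(\eta/k)\,\psi_{1,k}(\eta)\,d\eta ,
$$
which is the right hand side of the proposition.
\end{proof}

\begin{theorem}\label{thm:bounded}
The expansion \eqref{eq:main} holds under condition \eqref{B}.
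\end{theorem}

\begin{proof}
For $\mu=0$ and $w=(q,\Phi_\p)$, the double \eqref{eq:double} is compact. On
this double, $\sigma_k$ is the index of a fixed Dirac operator twisted by a
line bundle whose curvature and moment map are $O(k)$. By the Lichnerowicz
formula, a harmonic spinor $\varphi$ satisfies
$\|\nabla\varphi\|^2\leq Ck\|\varphi\|^2$. This bounds the weights by $Ak$.
With Kato's inequality for the heat semigroup, it bounds the dimension by a
power of $k$. So $\sigma_k$ is moderate.

The delocalized formula \eqref{eq:BV} on the double, and integration over
$q$, give for small $Y\in\kk$
\begin{equation}\label{eq:sigma}
\sigma_k(e^Y)=(2i\pi)^{p-d}\,j_\p(Y)\int_Ne^{ik\Omega(Y)}\,\Todd(M)(Y)\,\Th(Y).
\end{equation}
Choose $\vartheta=1$ near the image by $\Phi_\kk$ of the support of $\Th$ in
$N$, which we may take compact. By Propositions \ref{prop:ind} and
\ref{prop:planch}, $\la\Theta_M(k),f\ra$ is equal, up to $O(k^{-\infty})$, to
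$$
(2i\pi)^{p-d}k^p\int_\kk\int_Ne^{ik\Omega}e^{i\la\Phi_\kk,Y\ra}
\big(\rho\,j_\g^{1/2}\,\Todd(M)\,\Th\big)(Y/k)\,\widehat{\vartheta F}(Y)\,dY .
$$
The form $e^{ik\Omega}$ is polynomial in $k$, the form in parentheses is
smooth and compactly supported, and $\widehat{\vartheta F}$ decreases
rapidly. So Taylor's formula at $Y=0$ gives an asymptotic expansion. The
form $\CT_n\Th$ has total degree $2n+p$, and $\dim N=2d-p$. By homogeneity
its contribution is
$$
k^{d-n}(2i\pi)^{p-d}I_N(\CT_n\Th\cdot F).
$$
By Lemma \ref{lem:thom}, this is $k^{d-n}\la DH(\CT_n),f\ra$.
\end{proof}

Here is an example with both kinds of spectrum. Let $G=SO_0(2,1)$, and let
$M$ be the cotangent bundle of the hyperbolic plane, with a constant
magnetic field of integer strength $\lambda\geq0$. Then $\sigma_k$ is the
character of $K$ of weight $k\lambda$. We rescale the norm so that the
weights of $K$ are the integers and $G/K$ has curvature $-1$. For
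$f=\varphi(|\zeta|^2-\eta^2)$, with $\varphi\in C_c^\infty(\R)$, we have
\begin{multline*}
\la\Theta_M(k),f\ra=\frac1{2\pi}\int_0^\infty\varphi(\nu^2/k^2)\,\nu\tanh(\pi\nu)\,d\nu\\
+\frac1{2\pi}\sum_{j=1}^{k\lambda}(j-\tfrac12)\,\varphi\big(-(j-\tfrac12)^2/k^2\big).
\end{multline*}
The integral comes from the principal series, and the sum from the discrete
series (the Landau levels). The class $j_\g^{1/2}\Todd(M)$ is
$\frac{Y/2}{\sin(Y/2)}$, and
$F(\eta)=\frac1{4\pi}\int_{-\eta^2}^\infty\varphi$. The theorem gives
\begin{align*}
\la\Theta_M(k),f\ra&\sim k^2\Big(\frac{\partial/2k}{\sinh(\partial/2k)}F\Big)(\lambda)\\
&=\frac{k^2}{4\pi}\int_{-\lambda^2}^\infty\varphi
-\frac{\varphi(-\lambda^2)-2\lambda^2\varphi'(-\lambda^2)}{48\pi}+\cdots
\end{align*}
Directly, the integral is $k^2F(0)-\frac1{24}F''(0)+\cdots$. By the midpoint
Euler-MacLaurin formula, the sum is
$k^2(F(\lambda)-F(0))-\frac1{24}(F''(\lambda)-F''(0))+\cdots$. For
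$\lambda>0$, each series thus produces terms supported on the nilpotent
cone, and the theorem shows that they cancel at every order.

\section{Moment maps proper modulo $G$}

We now assume only \eqref{P}. The quantization need not be induced from a
finite dimensional representation of $K$, since it may contain infinitely
many discrete series.

\begin{theorem}\label{main}
Let $G$ be a connected linear real reductive group. Let $(M,\CL)$ be a
prequantized Hamiltonian $G$-manifold of dimension $2d$, such that the
action is proper and the moment map is proper modulo $G$. For every test
function $f$ and every integer $n_1\geq0$, we have, as $k\to\infty$,
$$
\int_{\hat G}m(\pi,k)f(\CO_\pi/k)\,d\pi
=\sum_{n<n_1}k^{d-n}\la DH(\CT_n),f\ra+O(k^{d-n_1}),
$$
where $\CT_n$ is the component of degree $2n$ of $j_\g^{1/2}\,\Todd(M)$.
\end{theorem}

We will modify $M$ far from $\Phi^{-1}(\operatorname{supp}f)$ so that
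\eqref{B} holds. For compact groups, Paradan \cite{Pa3} used non abelian
symplectic cuts (see \cite{Le}, \cite{Wo}) for a similar purpose. Here we
cut only the elliptic part of the moment map.

Let $y_1\geq\dots\geq y_\ell$ be the imaginary parts of the eigenvalues of
$\xi\in\g^*$. Their sum is $0$. For a positive integer $n_0$, put
$\phi_j=n_0(y_1+\dots+y_j)$, so that $\phi_0=\phi_\ell=0$. These functions
are continuous, invariant, and positively homogeneous of degree $1$.

\begin{lemma}\label{lem:per}
The function $\phi_j$ is smooth on the open set where
$2\phi_j>\phi_{j-1}+\phi_{j+1}$. For a suitable $n_0$, its differential
$d\phi_j(\xi)\in\g$ satisfies $\exp(2\pi\,d\phi_j(\xi))=1$ on this set.
\end{lemma}

\begin{proof}
The condition means $y_j>y_{j+1}$. The spectral projector $\Pi$ of $\xi$ for
the first $j$ eigenvalues is then smooth in $\xi$. The function
$y_1+\dots+y_j=\operatorname{Im}\Tr(\Pi\xi)$ has differential
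$\xi'\mapsto\operatorname{Im}\Tr(\Pi\xi')$. Now $\Pi$ is also a spectral
projector of the elliptic component of $\xi$. After conjugation, this
component lies in the Lie algebra $\ft$ of a fixed maximal torus of $K$.
Then $\Pi$ is the orthogonal projector on a sum of weight spaces of $\ft$ in
$\C^\ell$. So the differential vanishes on $\p$ and on $[\ft,\kk]$, and on
$\ft$ it is one of finitely many sums of weights. The trace form identifies
these with rational vectors of $\ft$. We take for $n_0$ a common
denominator.
\end{proof}

Over this open set, the Hamiltonian flow of $\phi_j\circ\Phi$ is
$x\mapsto\exp(t\,d\phi_j(\Phi(x)))\,x$. By Euler's identity
$\phi_j(\xi)=\la\xi,d\phi_j(\xi)\ra$, its Kostant lift to $\CL$ is given by
the same formula. We thus get circle actions on open subsets of $(M,\CL)$.
They preserve $\Phi$, and they commute with $G$ and with each other.

Fix a test function $f$, and $a>0$ such that $r\leq a$ on its support. Let
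$H=(\R/2\pi\Z)^{\ell-1}$, and let $\Psi:T^*H\to\R^{\ell-1}$ be the moment
map. Put $\Psi_0=\Psi_\ell=0$. Let $\mathcal B$ be the box defined by
$|\Psi_j-Tj(\ell-j)|<T/4$. We take $T$ so large that $\phi_j(\xi)<\Psi_j$
for $0<j<\ell$, whenever $r(\xi)\leq a+2$ and $\Psi\in\mathcal B$. On
$\mathcal B$ we have $2\Psi_j-\Psi_{j-1}-\Psi_{j+1}>T$.

Consider the open subset of $M\times H\times\mathcal B$ where
$\phi_j\circ\Phi<\Psi_j+T/4$ for all $j$. At a point of this subset where
$\phi_j\circ\Phi>\Psi_j-T/4$, we have $2\phi_j>\phi_{j-1}+\phi_{j+1}$. So
each function $\Psi_j-\phi_j\circ\Phi$, for $0<j<\ell$, generates a circle
action near its zero set. These actions commute. They are jointly free, as
they translate different coordinates of $H$. We can therefore perform
Lerman's cut \cite{Le} for all of them. In the set where
$\phi_j\circ\Phi\leq\Psi_j$ for all $j$, we collapse the orbits of the
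$j$-th circle on the $j$-th face.

The result is a smooth prequantized Hamiltonian $G\times H$-manifold
$(\tilde M,\CL)$, with proper action and moment map $(\Phi,\Psi)$. It has
the two following properties.
\begin{itemize}
\item[(i)] The open subset $\{r(\Phi)<a+2\}$ is the same in $\tilde M$ and
in $M\times H\times\mathcal B$.
\item[(ii)] For $\mathcal B'\subset\mathcal B$ compact, the sets
$\{\Cas(\Phi)\leq C,\ \Psi\in\mathcal B'\}$ are compact modulo $G$.
\end{itemize}
Indeed $y_1\circ\Phi$ is bounded on $\tilde M$, and
$\Cas\geq r^2-2\ell y_1^2$, so (ii) follows from \eqref{P}. We choose on
$\tilde M$ an $H$-invariant slice $\tilde N$ and an invariant compatible
almost complex structure, equal to the product ones where
$r(\Phi)\leq a+1$. For the slice, it is enough to interpolate along
geodesics between two equivariant maps to $G/K$.

Let $R\in\mathcal B$ be a regular value of $\Psi$. Then
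$M_R=\Psi^{-1}(R)/H$ is a Hamiltonian $G$-orbifold satisfying \eqref{B}, and
it coincides with $M$ where $r(\Phi)<a+2$. Choose $R_k\in\Z^{\ell-1}$ with
$kR-R_k$ bounded. The bundle $\CL_k=\CL^k\otimes\C_{-R_k}$ descends to an
orbifold line bundle on $M_R$. We now put
$$
\sigma_k=RR_K(M_R,\CL_k\otimes b(q,\Phi_\p)).
$$

\begin{proposition}\label{prop:cut}
There is $k_0$ such that $m(\pi,k)=[\sigma_k\otimes\pi^*]^K$ whenever
$k\geq k_0$ and $r\leq a$ on $\CO=\CO_\pi/k$.
\end{proposition}

\begin{proof}
For small $\epsilon>0$, the group $H$ acts with finite stabilizers on the
compact set
$$
\mathcal C=\{x\in\tilde N:\ \Cas(\Phi(x))\leq\ell a^2,\ |\Psi(x)-R|\leq\epsilon\}.
$$
So there is a constant $C_1$ such that
\begin{equation}\label{eq:free}
|\gamma|\leq C_1|\beta|\quad\text{if }(\beta,\gamma)\in\kk\oplus\R^{\ell-1}
\text{ fixes a point of }\mathcal C .
\end{equation}
We repeat the proof of Proposition \ref{prop:ind} for the group $K\times H$,
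on the manifold $\{|\Psi-R|<\epsilon\}\times\CO$. We use the class
$\CL_k\otimes L_\pi\otimes b(w_t)$ and the map
$$
(\beta,\gamma)=\big(t\Phi_\kk-\xi_\kk,\ \Lambda(\Psi-R)\big),
$$
where $\Lambda$ is a large constant. On the corresponding sets $Z$, the
inequality \eqref{eq:key} shows that $x\in\mathcal C$. It also shows that
$|\xi|$ and $|\beta|$ are bounded by a constant $C_2$, independent of
$t,k,\pi,\Lambda$. By \eqref{eq:free}, $|\Psi-R|\leq C_1C_2/\Lambda$. We fix
$\Lambda$ so that this is less than $\epsilon/2$. Then the sets $Z$ stay in
a compact set, and the invariant part $m'$ of the index does not depend on
$t$.

Take $t=0$. The vector field is $(\kappa_H+\kappa_M,\kappa_\CO)$, where
$\kappa_H$ is generated by $\gamma$. Deform it to
$(\kappa_H+\tau\kappa_M,\kappa_\CO)$, with $\tau\in[0,1]$. Suppose that this
vector is orthogonal to the orbit of $K\times H$, at a point where $w_0=0$.
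Its scalar product with the vector generated by $(-\tau\xi_\kk,\gamma)$
shows that $\kappa_H+\tau\kappa_M=0$. Its scalar product with the vector
generated by $(-\xi_\kk,0)$ then shows that $\kappa_\CO=0$. So
$|\xi|\leq C_2$ as before, $x\in\mathcal C$, and \eqref{eq:free} again gives
$|\Psi-R|<\epsilon/2$. Thus the symbol stays transversally elliptic. For
$\tau=0$, it is the exterior product of an $H$-transversally elliptic symbol
on $\tilde M$ with the symbol of \eqref{eq:HSY}. The first factor is
localized at the regular level $\Psi=R$, so the $H$-invariant part of its
index is $\sigma_k$ \cite{Pa1}, \cite{PV2}. By the multiplicative property
\cite{At}, $m'=[\sigma_k\otimes\pi^*]^K$.

Take $t=1$. Now $(\beta,\gamma)$ is a moment map, once the scalar product on
$\R^{\ell-1}$ is divided by $\Lambda$. On $Z$, its weight on
$\CL_k\otimes L_\pi$ is
$$
k|\beta|^2+k|\gamma|^2/\Lambda+\la kR-R_k,\gamma\ra+O(|\beta|).
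$$
By \eqref{eq:free} and Lemma \ref{lem:van}, there is $c'\geq c$, independent
of $k$ and $\pi$, such that only the part of $Z$ where $|\beta|\leq c'/k$
contributes to $m'$. On this part $\Phi(x)=\xi+\beta$, so $r(\Phi(x))<a+1$
as soon as $k>c'$. There $\tilde M$ is a product and $H$ acts freely on its
own factor, so $\gamma=0$. Hence this part of $Z$ is
$Z(c'/k)\times H\times\{R\}$. Near it, the symbol is the exterior product of
the symbol of Definition \ref{def:m} with that of $T^*H$ localized at
$\Psi=R$. The invariant part of the index of the latter is the Riemann-Roch
number of a point. So $m'=m(\pi,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sequence $\sigma_k$ is moderate, by the argument given for Theorem
\ref{thm:bounded}. By Proposition \ref{prop:cut}, $\la\Theta_M(k),f\ra$ is
given for large $k$ by Proposition \ref{prop:planch}.

In place of \eqref{eq:BV} we use Vergne's index formula for orbifolds
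\cite{Ve2}, again on a compact double. For small $Y$, it writes
$\sigma_k(e^Y)$ as a finite sum, indexed by $h\in H$, of integrals over the
orbifolds $\Psi^{-1}(R)^h/H$. Let $N_h$ be the slice of this $G$-orbifold.
After integration over $q$, the formula takes the form
$$
\sigma_k(e^Y)=(2i\pi)^{p-d}j_\p(Y)\sum_h\int_{N_h}
\epsilon_{h,k}\,e^{ik\Omega(Y)}\,e^{i\la kR-R_k,\Xi(Y)\ra}\,\alpha_h(Y)\,\Th(Y).
$$
Here $\epsilon_{h,k}$ is the locally constant function of modulus $1$ by
which $h$ acts on $\CL_k$. The form $\alpha_h$ is a closed equivariant
characteristic form, independent of $k$, and $\alpha_1=\Todd(M_R)$. Up to
sign, $\Xi$ is the equivariant curvature of an invariant connection on
$\Psi^{-1}(R)\to M_R$. By (i), we can choose the connections so that $\Xi=0$
and $\Todd(M_R)=\Todd(M)$ where $r(\Phi)<a+1$. Also by (i), $N_h$ does not
meet this open set if $h\neq1$.

We expand each term as in the proof of Theorem \ref{thm:bounded}. The
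remainders are uniform, because $kR-R_k$ is bounded. Each coefficient has
the form $I_{N_h}(\alpha\,\Th\cdot F)$, with $\alpha$ closed and polynomial.
By Lemma \ref{lem:thom}(b), it equals $(2i\pi)^{-p}I_{N_h}(\alpha\cdot u_f)$,
whose integrand is supported where $r(\Phi)\leq a$. So all the terms with
$h\neq1$ vanish, and so do all the terms containing $\Xi$. The remaining
terms are integrals over the part of $N_1$ which coincides with $N$. They
are
$$
k^{d-n}(2i\pi)^{-d}I_N(\CT_n\cdot u_f)=k^{d-n}\la DH(\CT_n),f\ra,
$$
by Lemma \ref{lem:thom}(a).
\end{proof}

\end{document}
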